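\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Fix}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rr}{\mathfrak{r}}

\title{The Equivariant Unboundedness Of\\ Monotone Hamiltonian Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth Fano varieties of a given dimension form finitely many families.
Konstantis, Sabatini and Zoller have asked whether monotone symplectic
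manifolds carrying a Hamiltonian torus action with isolated fixed points
likewise have finitely many types, equivariant or not, in each dimension. We
show that the equivariant question has a negative answer, even when all the
isotropy weights are prescribed. We construct monotone symplectic
$14$-manifolds with Hamiltonian actions of a $5$-torus which share the GKM
graph of one Fano variety and represent infinitely many equivariant homotopy
types. Each is given by one explicit equation in a toric manifold, with a
coefficient that depends on the momentum map. The same phenomenon occurs in
every dimension $2n\ge 14$ for tori of every rank from $1$ to $n-2$.

\vspace{4mm}
\noindent MSC 2020: 53D20; 57S12; 14J45; 55P91
\end{abstract}

\tableofcontents

\section{Introduction}

A closed symplectic manifold $(M,\omega)$ is called (positive) \emph{monotone}
if $c_1(M)=[\omega]$. Such manifolds are the symplectic counterparts of smooth
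Fano varieties, which by a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}
form finitely many families in each dimension. Monotone manifolds need not be
K\"ahler \cite{FP10}, but a Hamiltonian symmetry is expected to bring them much
closer to algebraic geometry, see for example \cite{FP15,LP,CK,CSS,KSZ}. In
this direction, Konstantis, Sabatini and Zoller ask in
\cite[Question (E)]{KSZ} whether in each dimension there are finitely many
(equivariant) homotopy, homeomorphism, diffeomorphism or symplectomorphism
types of monotone Hamiltonian torus manifolds with isolated fixed points.

This paper deals with the equivariant form of that question. It needs a
normalization, since the subcircles of the standard torus of $\CP^n$ already
give infinitely many actions, distinguished by their weights. The natural one
is to prescribe the weights at all fixed points. For Fano varieties this does
restore finiteness (Remark \ref{rem:fano}). We will prove that for monotone
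symplectic manifolds it does not, even for the coarsest of the four
equivalence relations: \emph{for every $n\ge7$ and $1\le r\le n-2$ there are
infinitely many equivariant homotopy types of monotone $2n$-manifolds with an
effective Hamiltonian action of an $r$-torus, with isolated fixed points and
identical weights} (Theorem \ref{thm:main}). For $r\ge2$ they are GKM
manifolds with the same graph. One member of each family is a Fano variety,
while no other member is equivariantly homotopy equivalent to a smooth
projective variety (Proposition \ref{prop:nonalg}), so the examples also
contradict the equivariant form of \cite[Question (F)]{KSZ}. Our invariant
uses the action, and we do not decide the non-equivariant form of
Question (E).

The basic examples are the hypersurfaces
\[
M_j=\{\zeta^{j}x_0y_0+x_1y_1+x_2y_2+zu_1u_2x_0^2=0\},\qquad j=0,1,2,\dots
\]
of a toric manifold of complex dimension $8$, where $\zeta$ is a complex-valued
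affine function of the momentum map. For $j>0$ the equation is not
holomorphic, but its zero set is still symplectic. The integer $j$ is detected
by a line bundle which is trivial on each of five fixed submanifolds and, for
$j>0$, is nontrivial on their union.

The known positive results concern large tori or low dimensions. The toric
case follows from Delzant's theorem \cite{Del}. Charton, Sabatini and Sepe
\cite{CSS} treated tall actions of complexity one, and Charton and Kessler
\cite{CK} treated GKM actions in dimension six. Finiteness and boundedness
results for GKM$_3$ actions are obtained in \cite{KSZ}. Without monotonicity
there is much more freedom. Tolman \cite{Tol} found non-K\"ahler actions with
isolated fixed points, and Goertsches, Konstantis and Zoller \cite{GKZ} showed
that a smooth GKM manifold is not determined by its graph. The closest
antecedent of our argument is the classification of tall complexity one spaces
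by Karshon and Tolman \cite{KT}, where spaces with the same local data are
distinguished by a homotopy class called the painting. Our invariant is
similar in spirit to the degree of a painting, and the point is to make such a
degree vary while keeping $c_1=[\omega]$. Hypersurfaces whose coefficients
depend on the moduli of the coordinates appear in the work of Mikhalkin
\cite{Mik} and Abouzaid \cite{Ab}. There the coefficients vary slowly, whereas
here a symmetry allows them to vary arbitrarily fast.

The contents of the paper are the following. Section \ref{sec:prelim} states
the standard results that we use. In Section \ref{sec:hyp} we prove a
criterion for a hypersurface with variable coefficients to be symplectic
(Proposition \ref{prop:variable}) and apply it to construct the manifolds
$M_j$. Their fixed points and GKM graphs are compared in Section
\ref{sec:gkm}. In Section \ref{sec:invariant} we compute the invariant
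(Proposition \ref{prop:class}) and prove the main theorem. Section
\ref{sec:alg} contains the comparison with projective varieties.

\section{Preliminaries}
\label{sec:prelim}

Here we fix terminology and recall some facts about torus actions, for which
\cite{Au} is a general reference. Cohomology is \v Cech cohomology, with
integer coefficients unless stated otherwise. In particular the
Mayer--Vietoris sequence is available for any two compact subsets of a
manifold, and $H^1$ of such a subset is the group of homotopy classes of its
maps to $\C^*$.

\subsection{Hamiltonian actions with isolated fixed points}

Let a compact torus $T$ act in a Hamiltonian way on a closed symplectic
manifold $M$, with $M^T$ finite. The \emph{fixed point data} of the action are
the set $M^T$ together with the weights of $T_pM$ for each $p\in M^T$. The
action is \emph{GKM} if the weights at every fixed point are pairwise linearly
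independent. In that case each weight at $p$ is tangent to an invariant
$2$-sphere joining $p$ to another fixed point. The fixed points and these
spheres, labeled by the weights, form the \emph{GKM graph} \cite{GZ}.

\begin{prop}[\cite{Fr,Ki}]\label{prop:standard}
In the above situation:
\begin{enumerate}
\item A generic component of the momentum map is a Morse function with
critical set $M^T$, whose indices are even and determined by the weights.
Hence every component of $M$ is simply connected and contains a fixed point,
and the number of components depends only on the fixed point data.
\item The restriction $H_T^*(M;\Q)\to H_T^*(M^T;\Q)$ is injective. Hence two
equivariant line bundles with the same weight at each fixed point have the
same first Chern class modulo torsion.
\end{enumerate}
\end{prop}

If $H\subset T$ is a closed subgroup then $M^H$ is a $T$-invariant symplectic
submanifold, so its components are simply connected too.

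Two $T$-spaces have the same \emph{equivariant homotopy type} if they are
$T$-homotopy equivalent, possibly after composing one of the actions with an
automorphism of $T$.

\subsection{Toric manifolds as reduced spaces}
\label{sec:toric}

Let a torus $K$ act on $\C^N$ with weights $\chi_1,\dots,\chi_N$, and let
$\theta$ be a character of $K$. Assume that the level set
$\{\sum|z_i|^2\chi_i=\theta\}$ is compact and nonempty and that $K$ acts
freely on it. The quotient $A$ is a smooth projective toric variety. It equals
$U/K_\C$ for a Zariski open set $U\subset\C^N$ containing the level set. Each
character $\chi$ defines a holomorphic line bundle $L_\chi$ on $A$, and
polynomials of weight $\chi$ are holomorphic sections of $L_\chi$. The
reduction $\omega$ of $\frac{i}{2\pi}\sum dz_i\wedge d\bar z_i$ is a K\"ahler
form, and
\begin{equation}\label{eq:classes}
[\omega]=c_1(L_\theta),\qquad c_1(A)=c_1(L_{\chi_1+\dots+\chi_N}).
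\end{equation}

We always represent points of $A$ by points of the level set. Then $|z_i|^2$
is a function on $A$, and it is a Hamiltonian for the rotation of $z_i$. The
common zero set of some coordinates is either empty or a connected
submanifold. If it is nonempty, and a circle in $(S^1)^N$ has nonzero weight
on exactly those coordinates, then it is a component of the fixed set of that
circle. The fixed points of $(S^1)^N/K$ will be called \emph{vertices}, and
the set of nonzero coordinates of a point its \emph{support}.

\section{Hypersurfaces with variable coefficients}
\label{sec:hyp}

\subsection{A symplectic criterion}

We begin by showing that in a pencil of invariant hypersurfaces the parameter
may be replaced by an arbitrary function of the momentum map.

\begin{prop}\label{prop:variable}
Let $(A,\omega)$ be a K\"ahler manifold with a Hamiltonian action of a torus
$R$ and momentum map $\xi:A\to\rr^*$. Let $s_0,s_1$ be holomorphic sections of
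a line bundle $L$ such that the zero set of $s_0+cs_1$ is $R$-invariant for
every $c\in\C$. Given a smooth function $f:\rr^*\to\C$, put
\[
s=s_0+(f\circ\xi)\,s_1,\qquad M=s^{-1}(0).
\]
Assume that for every $p\in M$ the holomorphic section $s_0+cs_1$, with the
constant $c=f(\xi(p))$, has nonzero derivative at $p$. Then $s$ vanishes
transversally, $M$ is a symplectic submanifold, and the derivative of $s$ is
an orientation preserving isomorphism from the symplectic normal bundle of $M$
to $L|_M$. In particular
\[
c_1(M)=(c_1(A)-c_1(L))|_M .
\]
\end{prop}

\begin{proof}
Fix $p\in M$ and let $D:T_pA\to L_p$ be the derivative of $s_0+cs_1$, with
$c=f(\xi(p))$. Consider the real linear maps
\[
D_\tau=D+\tau\,(df\circ d_p\xi)\,s_1(p),\qquad 0\le\tau\le1,
\]
so that $D_1$ is the derivative of $s$. The space $W=\ker D$ is a complex
hyperplane, hence $T_pA=W\oplus W^\omega$. By invariance $W$ contains the
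tangent space $\rr\cdot p$ to the orbit. Since
$\ker d_p\xi=(\rr\cdot p)^\omega$, the map $d_p\xi$ vanishes on $W^\omega$.
Thus $D_\tau$ agrees with $D$ on $W^\omega$ and is surjective, and
\[
\ker D_\tau=\{w+\lambda(d_p\xi(w))\mid w\in W\}
\]
for some linear map $\lambda:\rr^*\to W^\omega$. If we identify this space
with $W$, the restriction of $\omega$ becomes
\[
\Omega(w,w')=\omega(w,w')+
\omega\big(\lambda(d_p\xi(w)),\lambda(d_p\xi(w'))\big).
\]

Let $w\in\ker\Omega$. As $R$ is abelian, $d_p\xi$ vanishes on $\rr\cdot p$.
Taking $w'\in\rr\cdot p$ we find $\omega(w,\rr\cdot p)=0$, that is,
$d_p\xi(w)=0$. Then $\omega(w,W)=0$, and so $w=0$. Therefore $\ker D_\tau$ is
symplectic for every $\tau$. The isomorphisms
$D_\tau:(\ker D_\tau)^\omega\to L_p$ vary continuously and the one for
$\tau=0$ is complex linear, so all of them preserve orientation.
\end{proof}

\subsection{The ambient manifold}

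Divide the coordinates of $\C^{11}$ into five blocks
\[
x=(x_0,x_1,x_2),\quad y=(y_0,y_1,y_2),\quad u=(u_1,u_2),\quad
v=(v_1,v_2),\quad z,
\]
and let $K=(S^1)^3$ act on them with weights
\[
x:(0,1,-1),\quad y:(1,0,0),\quad u:(0,1,0),\quad v:(0,0,1),\quad
z:(1,-3,1).
\]
For $\theta=(3,1,1)$ the level set is
\begin{equation}\label{eq:level}
|y|^2+|z|^2=3,\qquad |u|^2+|x|^2-3|z|^2=1,\qquad |v|^2-|x|^2+|z|^2=1 .
\end{equation}
On it the pair $(|z|^2,|x|^2)$ ranges over a pentagon, each side of which
corresponds to the vanishing of one block. Its corners are as follows.
\[
\begin{array}{l|ccccc}
(|z|^2,|x|^2)&(0,0)&(1,0)&(3,2)&(3,10)&(0,1)\\ \hline
\text{zero blocks}&z,x&x,v&v,y&y,u&u,z\\
\text{nonzero blocks}&y,u,v&y,u,z&x,u,z&x,v,z&x,y,v
\end{array}
\]
In each column the weights of the three nonzero blocks form a basis of $\Z^3$.
Hence the level set is compact and $K$ acts freely on it. From now on
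$(A,\omega)$ denotes the quotient, which has complex dimension $8$. The
support of a vertex of $A$ consists of one coordinate from each nonzero block
in some column of the table.

The four monomials
\begin{equation}\label{eq:monomials}
x_0y_0,\qquad x_1y_1,\qquad x_2y_2,\qquad zu_1u_2x_0^2
\end{equation}
have weight $(1,1,-1)$, so they are sections of $L:=L_{(1,1,-1)}$. The weights
of the eleven coordinates add up to $(4,2,0)$, and \eqref{eq:classes} gives
\begin{equation}\label{eq:monotone}
[\omega]=c_1(A)-c_1(L).
\end{equation}

Let $\widehat T\subset(S^1)^{11}$ be the subgroup on which the monomials
\eqref{eq:monomials} define the same character $\kappa$. This condition
determines the three $y$-components of an element in terms of the other eight,
which are arbitrary. Thus $\widehat T$ is an $8$-torus containing $K$, and
$T:=\widehat T/K$ is a $5$-torus acting effectively on $A$.

\subsection{The manifolds $M_j$}

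Consider the functions on $A$
\[
\xi_1=|u_1|^2-|z|^2,\qquad \xi_2=|u_2|^2-|z|^2,\qquad \xi_3=|x|^2-|z|^2 .
\]
By \eqref{eq:level} their sum is $1$. For $a=1,2$ the function $\xi_a$
generates the circle with weight $1$ on $u_a$ and $-1$ on $z$, which fixes the
monomials \eqref{eq:monomials}. So $\xi=(\xi_1,\xi_2)$ is the momentum map of
a $2$-torus $R\subset\widehat T$. Put
\[
\zeta=\left(\xi_1-\tfrac13\right)+i\left(\xi_2-\tfrac13\right).
\]
At a zero of $\zeta$ we have $\xi_1=\xi_2=\xi_3=\frac13$, and therefore
\begin{equation}\label{eq:zeta}
\zeta=0\quad\Longrightarrow\quad u_1\ne0,\quad u_2\ne0,\quad x\ne0 .
\end{equation}

\begin{defn}
For an integer $j\ge0$, let $M_j\subset A$ be the zero set of the smooth
section of $L$
\[
F_j=\zeta^{j}x_0y_0+x_1y_1+x_2y_2+zu_1u_2x_0^2 ,
\]
where $\zeta^0=1$.
\end{defn}

\begin{prop}\label{prop:monotone}
Each $M_j$ is a closed $T$-invariant monotone symplectic submanifold of $A$ of
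real dimension $14$. The manifold $M_0$ is a smooth Fano variety.
\end{prop}

\begin{proof}
Invariance holds because $\zeta$ is $T$-invariant. We verify the hypothesis of
Proposition \ref{prop:variable}. Let $p$ be a point of the level set, put
$c=\zeta(p)^j$, and suppose that $p$ is a critical point of the polynomial
$cx_0y_0+x_1y_1+x_2y_2+zu_1u_2x_0^2$. Then at $p$
\[
x_1=x_2=y_1=y_2=0,\qquad cx_0=0,\qquad cy_0+2zu_1u_2x_0=0,\qquad
u_1u_2x_0^2=0 .
\]
If $c\neq0$ this gives $x=y=0$, which is impossible because the corresponding
sides of the pentagon are disjoint. If $c=0$ then \eqref{eq:zeta} gives
$u_1u_2x_0\ne0$, contradicting the last equation. So $M_j$ is symplectic, and
it is monotone by \eqref{eq:monotone}.

The polynomial $F_0$ is irreducible, since it has degree one in $y_1$ with a
coefficient $x_1$ that does not divide the remaining terms. Hence $M_0$ is a
connected complex hypersurface, on which $c_1$ is a K\"ahler class.
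\end{proof}

\begin{rem}
The pencil used above has a singular member at $c=0$. The image of its
singular locus under $\xi$ contains the boundary of the triangle
$\{\xi_1,\xi_2,\xi_3\ge0\}$ and misses the interior. So the coefficient of
$x_0y_0$ may vanish inside the triangle but not on its boundary, and $j$ is
its winding number along that boundary.
\end{rem}

\section{Fixed points and GKM graphs}
\label{sec:gkm}

We now check that the local invariants of the action do not see $j$.

\begin{prop}\label{prop:gkm}
Each $M_j$ is connected, and the action of $T$ on it is effective and GKM. The
fixed set $\Fix=M_j^T\subset A$, the weights and the GKM graph are independent
of $j$.
\end{prop}

\begin{proof}
In this proof each coordinate also denotes its character on $\widehat T$,
written additively. Let $p$ be a vertex with support $I$. Its stabilizer in
$\widehat T$ maps isomorphically onto $T$, and the weights of $T_pA$ are the
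eight coordinates outside $I$, taken modulo those in $I$.

\paragraph{1- The weights of $A$.}
The linear relations among the eleven characters are
\[
\sum_{i=0}^2a_i(x_i+y_i)+b\,(z+u_1+u_2+2x_0)=0,\qquad a_0+a_1+a_2+b=0 .
\]
A relation with $b\ne0$ involves $z,u_1,u_2$ and at least one of $x_0,y_0$. It
follows that a nontrivial relation involving at most five coordinates involves
exactly one of the sets
\[
\{x_i,y_i,x_k,y_k\}\quad(i\ne k),\qquad \{z,u_1,u_2,x_0,y_0\}.
\]
Let $J$ be a set of at most two coordinates outside $I$. Its weights at $p$
are linearly dependent exactly when $I\cup J$ contains one of these sets. As
$I$ has three elements, from different blocks, this forces $|J|=2$. So no
weight at a vertex is zero. Every component of $A^T$ contains a vertex, and
therefore $A^T$ is the set of vertices.

\paragraph{2- The weights of $M_j$.}
By \eqref{eq:zeta} the function $\zeta$ is nonzero at every vertex. Hence a
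vertex lies on $M_j$ unless its support contains $x_i$ and $y_i$ for some $i$.
This condition does not depend on $j$. At $p\in\Fix$, Proposition
\ref{prop:variable} shows that the weights of $T_pM_j$ are those of $T_pA$
with one copy of $\kappa=x_i+y_i$ removed, so they do not depend on $j$
either.

By the first step, the only dependent pairs at points of $\Fix$ are
\begin{enumerate}
\item[(a)] $J=\{x_k,y_i\}$, when $I=\{x_i,y_k,v_b\}$ with $i\neq k$;
\item[(b)] $J=\{u_{3-a},y_0\}$, when $I=\{z,u_a,x_0\}$, and
$J=\{u_{3-a},x_0\}$, when $I=\{z,u_a,y_0\}$.
\end{enumerate}
There is at most one such pair at each point, and it contains a coordinate
congruent to $\kappa$ modulo $I$. After removing that coordinate the weights
are pairwise independent, so the action is GKM. In case (a) both elements of
$J$ are congruent to $\kappa$. Every weight of $T_pA$ then still occurs in
$T_pM_j$, so the action is effective. Since $M_0$ is connected, Proposition
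\ref{prop:standard} shows that $M_j$ is connected.

\paragraph{3- The edges.}
Let $\alpha$ be a weight of $T_pM_j$, and let $J$ be the set of coordinates
outside $I$ whose weights are proportional to $\alpha$. The invariant sphere
tangent to $\alpha$ is fixed by $\ker\alpha$. So it lies in the toric
submanifold $C$ of points with support contained in $I\cup J$. If $|J|=1$ the
sphere equals $C$. In case (a) exactly two vertices of $C$ belong to $\Fix$,
so the sphere joins them. In case (b) the surface $C$ has four vertices, each
lying on exactly one invariant sphere of $M_j\cap C$. Two of them are joined
by $C\cap\{x_0=0\}$, which is contained in $M_j$, so the other two are joined
to each other. In all cases the endpoints are independent of $j$.
\end{proof}

\section{Equivariant homotopy types}
\label{sec:invariant}

To recover $j$ we will restrict a line bundle to a union of five submanifolds
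of $M_j$. Each of them is a component of the fixed set of a circle, so the
configuration is respected by equivariant homotopy equivalences.

\subsection{Five fixed submanifolds}

The following circles lie in $\widehat T$. Only their nonzero weights are
listed.
\[
\begin{array}{ll}
C_0: & 1 \text{ on } x_1,x_2,v_2,\ \text{ and } -1\text{ on } y_1,y_2;\\
C_a\ (a=1,2): & 1\text{ on } u_a,y_0,y_1,y_2;\\
C_3: & 1\text{ on } v_1,v_2;\\
C_4: & 1\text{ on } x_0,y_0,\ \text{ and } 2\text{ on } y_1,y_2 .
\end{array}
\]
We use the same names for their images in $T$. By Subsection \ref{sec:toric},
the sets
\begin{gather*}
A_0=\{x_1=x_2=y_1=y_2=v_2=0\},\qquad S_1=\{u_1=0,\ y=0\},\qquad
S_2=\{u_2=0,\ y=0\},\\
A_3=\{v=0\},\qquad S_4=\{x_0=0,\ y=0\}
\end{gather*}
are components of the fixed sets in $A$ of $C_0,\dots,C_4$ respectively. The
sets $S_1,S_2,S_4$ are contained in every $M_j$. Note also that
\begin{equation}\label{eq:triple}
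S_1\cap S_2\cap S_4,\qquad S_1\cap A_3\cap S_4,\qquad S_2\cap A_3\cap S_4
\qquad\text{are nonempty,}
\end{equation}
because they contain the vertices with supports $\{z,x_1,v_1\}$,
$\{z,x_1,u_2\}$ and $\{z,x_1,u_1\}$. In particular
$(S_1\cup S_2\cup S_4)\cap A_3$ is connected. Let $S_3$ be the component of
$M_j\cap A_3$ containing it. Then each $S_a$ is a component of $M_j^{C_a}$.
We put
\[
S=S_1\cup S_2\cup S_3\cup S_4 .
\]

\begin{lem}\label{lem:S}
$H^1(S)=0$.
\end{lem}

\begin{proof}
For $a\ne3$ we have $S_a\cap S_3=S_a\cap A_3$. So the intersection of any two
of the four pieces is a common zero set of coordinates, and it is connected.
Let $g:S\to\C^*$ be continuous. Each $S_a$ is simply connected, so $g$ has a
logarithm $\ell_a$ on it. For $a\le3$ choose $\ell_a$ to agree with $\ell_4$
on $S_a\cap S_4$. For distinct $a,b\le3$ the connected set $S_a\cap S_b$ meets
$S_4$ by \eqref{eq:triple}, so $\ell_a=\ell_b$ on it. Thus $g$ has a logarithm
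on $S$.
\end{proof}

The fifth submanifold lies in $A_0$, where the equation factors as
\[
F_j=x_0\,(\zeta^jy_0+zu_1u_2x_0).
\]
The two factors have no common zero on $A_0$. Indeed, $x_0=0$ means $x=0$
there, which implies $\zeta\ne0$ and $y_0\neq0$. Hence
\begin{equation}\label{eq:Z}
Z=\{p\in A_0\mid \zeta^jy_0+zu_1u_2x_0=0\}
\end{equation}
is open and closed in $M_j^{C_0}$, and $x_0$ does not vanish on it. We write
\[
\Sigma=Z\cup S,\qquad B=Z\cap S .
\]

\begin{lem}\label{lem:Z}
The set $Z$ is a connected component of $M_j^{C_0}$. The function $\zeta$ does
not vanish on $B$, and its class generates $H^1(B)\cong\Z$.
\end{lem}

\begin{proof}
On $A_0$, with $t=|z|^2$, we have
\[
|u_1|^2=t+\xi_1,\quad |u_2|^2=t+\xi_2,\quad |x_0|^2=t+\xi_3,\quad
|y_0|^2=3-t,\quad |v_1|^2=1+\xi_3 .
\]
Hence $\xi(A_0)$ is the triangle
$P=\{\xi_1\ge-3,\ \xi_2\ge-3,\ \xi_3\ge-1\}$. Over a point of $P$ the variable
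$t$ ranges over $[t_0,3]$, where $t_0=\max(0,-\xi_1,-\xi_2,-\xi_3)$.

We claim that every fiber of $\xi:Z\to P$ is a single $T$-orbit. Taking moduli
in \eqref{eq:Z} gives
\[
t\,(t+\xi_1)(t+\xi_2)(t+\xi_3)=|\zeta^{j}|^2(3-t).
\]
On $[t_0,3]$ the left side is strictly increasing and vanishes at $t_0$, while
the right side is nonincreasing and vanishes at $3$. So there is exactly one
solution $t$, and it fixes the moduli of all coordinates. The group
$\widehat T$ rotates $z,u_1,u_2,x_0,v_1$ independently. If $\zeta^j\ne0$,
these coordinates determine $y_0$ through \eqref{eq:Z}. If $\zeta^j=0$, then
$t=0$ and the phase of $y_0$ is arbitrary, but in that case the circle of
$\widehat T$ rotating $z$ and $y$ moves only $y_0$. This proves the claim. As
$Z$ is compact and $P$ is connected, $Z$ is connected.

The parts of $Z$ over the three sides of $P$ are $Z\cap S_1$, $Z\cap S_2$ and
$Z\cap A_3$, and by the claim they are connected. The third one meets $S_1$,
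so it equals $Z\cap S_3$. Moreover $Z\cap S_4=\emptyset$ because $x_0\ne0$ on
$Z$. Thus $B$ is the union of the three sets $Z\cap S_a$, $a\le3$. Each is a
component of $M_j^{C_0}\cap M_j^{C_a}$, so it is simply connected. Any two of
them meet in the single orbit over a corner of $P$, and no point lies in all
three. By the Mayer--Vietoris sequence, $\xi^*:H^1(\partial P)\to H^1(B)$ is
an isomorphism. Finally $(\frac13,\frac13)$ is an interior point of $P$, so
$\zeta$ winds once along $\partial P$.
\end{proof}

\subsection{The invariant}

Since $Z$ is simply connected and $H^1(S)=0$, the Mayer--Vietoris coboundary
\[
\delta:H^1(B)\longrightarrow H^2(\Sigma)
\]
is injective. Let $\sigma$ be the image of a generator. It has infinite order
and is determined up to sign by the spaces $Z$ and $S$. Let
$\LL=L_{(1,-3,1)}$ be the line bundle of which $z$ is a section, with the
$T$-action that makes this section invariant.

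\begin{prop}\label{prop:class}
The bundle $\LL$ is trivial on $Z$ and on $S$, and
\[
c_1(\LL)|_\Sigma=\pm j\,\sigma .
\]
\end{prop}

\begin{proof}
At each point of $S$ we have $y=0$ or $v=0$, and then $z\ne0$ by
\eqref{eq:level}. So $z$ trivializes $\LL$ on $S$. On $Z$ define a section of
$\LL$ by
\[
e=\frac{z}{\zeta^{j}}\quad\text{where }\zeta\ne0,\qquad\qquad
e=-\frac{y_0}{u_1u_2x_0}\quad\text{where }u_1u_2\neq0 .
\]
These open sets cover $Z$ by \eqref{eq:zeta}, and the two formulas agree on
their intersection by \eqref{eq:Z}. Everywhere on $Z$ we have
\[
z=\zeta^je,\qquad y_0=-u_1u_2x_0\,e .
\]
As $|y_0|^2+|z|^2=3$ on $Z$, the section $e$ has no zeros. Therefore
$\LL|_\Sigma$ is obtained by gluing trivial bundles on $Z$ and $S$ along $B$
with transition function $\zeta^j$. Up to sign, its first Chern class is the
image under $\delta$ of the class of $\zeta^j$, and Lemma \ref{lem:Z} finishes
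the proof.
\end{proof}

\subsection{The general theorem}

The invariant survives multiplication by a projective space. It also survives
restriction to suitable subtori, because the circles $C_a$ can be replaced by
finite subgroups. This gives our main result.

\begin{thm}\label{thm:main}
Let $n\ge7$ and $1\le r\le n-2$. The closed, simply connected, monotone
symplectic $2n$-manifolds
\[
N_j=M_j\times\CP^{n-7},\qquad j\ge0,
\]
carry effective Hamiltonian actions of an $r$-dimensional torus $G$ such that:
\begin{enumerate}
\item The fixed points are isolated, and the fixed point data and the momentum
images of the fixed points are independent of $j$.
\item If $r\ge2$, the actions are GKM and have the same graph.
\item $N_0$ is a smooth Fano variety on which $G$ acts holomorphically.
\item Each equivariant homotopy type contains only finitely many of the $N_j$.
\end{enumerate}
In particular the $N_j$ represent infinitely many equivariant homotopy,
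homeomorphism, diffeomorphism and symplectomorphism types.
\end{thm}

\begin{proof}
Give $\CP^{n-7}$ its monotone Fubini--Study form and its toric action. By
Propositions \ref{prop:monotone} and \ref{prop:gkm}, statements 1--3 hold for
the $(n-2)$-torus $T'=T\times(S^1)^{n-7}$. Replace $Z$, $S_a$, $S$, $B$ and
$\Sigma$ by their products with $\CP^{n-7}$, the bundle $\LL$ by its
pull-back, and $\Fix$ by the common fixed set of $T'$. Since $\CP^{n-7}$ is
simply connected, Lemmas \ref{lem:S} and \ref{lem:Z} and Proposition
\ref{prop:class} remain valid. The rest of the proof has three steps.

\paragraph{1- Choice of $G$.}
Choose distinct primes $p_0,\dots,p_4$ so large that the subgroup
$\Gamma_a\subset C_a$ of order $p_a$ has the same fixed set as $C_a$ in
$A\times\CP^{n-7}$. Let $\gamma_a$ be a primitive cocharacter of $T'$ with
image $C_a$. By the Chinese remainder theorem, the cocharacters $\gamma$ with
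$\gamma\equiv\gamma_a \pmod{p_a}$ for all $a$ form a coset of a sublattice of
finite index. Such a coset is not contained in finitely many hyperplanes, so
we can choose $\gamma$ in it with $\alpha(\gamma)\neq0$ for every weight
$\alpha$ of $N_j$. The image of $\gamma$ contains all the $\Gamma_a$, and its
fixed set in $N_j$ is $\Fix$.

If $r=1$ let $G$ be this circle. If $r\geq2$, choose a second cocharacter
$\gamma'$ with
$\alpha(\gamma)\beta(\gamma')\ne\beta(\gamma)\alpha(\gamma')$ for all distinct
weights $\alpha,\beta$ at the same fixed point. This again excludes only
finitely many hyperplanes. Let $G\subset T'$ be any $r$-dimensional subtorus
containing the images of $\gamma$ and $\gamma'$. In both cases statements 1--3
hold for $G$, and $G$ contains every $\Gamma_a$.

\paragraph{2- Equivalences that fix $\Fix$.}
We claim that if $\phi:N_j\to N_k$ is a $G$-homotopy equivalence restricting
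to the identity on $\Fix$, then $j=k$.

The sets $Z,S_1,\dots,S_4$ are components of the fixed sets of
$\Gamma_0,\dots,\Gamma_4$, and each contains a point of $\Fix$ that does not
depend on $j$. For $Z$ take a point over the vertex with support
$\{z,x_0,v_1\}$, and for the $S_a$ take points over the vertices listed after
\eqref{eq:triple}. So $\phi$ maps each of the five submanifolds of $N_j$ into
the corresponding submanifold of $N_k$. A $G$-homotopy inverse $\psi$ is also
the identity on $\Fix$, and it has the same property. The $G$-homotopies from
$\psi\phi$ and $\phi\psi$ to the identity preserve every component of every
fixed set. Consequently $\phi$ restricts to homotopy equivalences between the
respective spaces $Z$, $S$, $B$ and $\Sigma$. By naturality of $\delta$ we get
$\phi^*\sigma=\pm\sigma$.

The $G$-equivariant bundles $\phi^*\LL$ and $\LL$ on $N_j$ have the same
weight at each fixed point. By Proposition \ref{prop:standard} their first
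Chern classes agree modulo torsion. Restricting to $\Sigma$ and using
Proposition \ref{prop:class}, we find $k\sigma=\pm j\sigma$ modulo torsion.
Since $\sigma$ has infinite order and $j,k\ge0$, it follows that $j=k$.

\paragraph{3- Arbitrary equivalences.}
Let $\phi:N_j\to N_k$ be a $G$-homotopy equivalence with respect to an
automorphism $\rho$ of $G$. It induces a permutation of $\Fix$. For each
subtorus $H\subset G$ it also induces a homotopy equivalence
$N_j^H\to N_k^{\rho(H)}$. The components of these fixed sets are closed
manifolds, so corresponding components have equal dimension. A subtorus of
codimension one has a fixed component of positive dimension exactly when some
weight vanishes on it. Hence $\rho$ permutes the finite set of primitive
characters proportional to weights. This set is independent of $j$ and $k$,
and it spans the characters rationally because the action is effective. So
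$\rho$ belongs to a fixed finite group.

Suppose now that infinitely many $N_k$ have the equivariant homotopy type of
$N_j$, and choose equivalences $\phi_k:N_j\to N_k$. Two of them, $\phi_k$ and
$\phi_l$ with $k\ne l$, induce the same automorphism of $G$ and the same
permutation of $\Fix$. Composing $\phi_l$ with a homotopy inverse of $\phi_k$
gives a $G$-homotopy equivalence $N_k\to N_l$ which is the identity on $\Fix$.
This contradicts the second step.
\end{proof}

\begin{rem}
It follows that no finite list of torus actions produces all the $N_j$ by
restriction to subtori. Indeed, let a torus $G'$ act smoothly and effectively
on a closed connected manifold $N$, and suppose that the restriction along
$\rho:G\to G'$ is equivariantly diffeomorphic to some $N_j$. Then
$N^{G'}=N^G$ is finite and nonempty, and $G'$ acts faithfully on the tangent
space at each of its points. So $\rho$ is determined by the pull-backs of the
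weights at one such point. Up to sign these belong to a finite set independent
of $j$, which leaves finitely many possibilities for $\rho$.
\end{rem}

\section{Comparison with projective varieties}
\label{sec:alg}

We end by showing that the behavior found in Proposition \ref{prop:class}
cannot occur in algebraic geometry. We use the following consequence of mixed
Hodge theory.

\begin{thm}[Proposition 8.2.7 of \cite{De}]\label{thm:deligne}
Let $X_1,\dots,X_m$ be smooth closed subvarieties of a smooth complex
projective variety $X$. A class in $H^*(X;\Q)$ that vanishes on each $X_i$
vanishes on $X_1\cup\dots\cup X_m$.
\end{thm}

\begin{prop}\label{prop:nonalg}
For $j\ge1$, the $G$-manifold $N_j$ of Theorem \ref{thm:main} does not have
the equivariant homotopy type of any smooth projective variety with a
holomorphic $G$-action.
\end{prop}

\begin{proof}
Let $X$ be such a variety. After reparametrizing its action, suppose that
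$\phi:X\to N_j$ is a $G$-homotopy equivalence. It induces bijections between
the components of the fixed sets of each $\Gamma_a$. Let
$Z',S_1',\dots,S_4'\subset X$ be the components corresponding to
$Z,S_1,\dots,S_4$. They are smooth closed subvarieties. As in the second step
of the proof of Theorem \ref{thm:main}, $\phi$ restricts to a homotopy
equivalence from their union to $\Sigma$. By Proposition \ref{prop:class}, the
rational class $\phi^*c_1(\LL)$ vanishes on each of the five subvarieties but
not on their union. This contradicts Theorem \ref{thm:deligne}.
\end{proof}

\begin{rem}\label{rem:fano}
Smooth Fano varieties with a holomorphic torus action and prescribed isolated
fixed point data have finitely many equivariant diffeomorphism types. By
\cite{KMM} there is an $m$, depending only on the dimension, for which $-mK_X$
is very ample. By Kodaira vanishing and the holomorphic Lefschetz formula, the
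fixed point data determine the representation $H^0(X,-mK_X)$ and the Hilbert
polynomial. So all these varieties correspond to torus-fixed points in the
open part of one Hilbert scheme that parametrizes smooth subvarieties. That
fixed locus has finitely many connected components, and the equivariant
diffeomorphism type is constant on each of them. Theorem \ref{thm:main} shows
that the symplectic analogue of this statement is false.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abouzaid, Homogeneous coordinate rings and mirror symmetry for
toric varieties, \emph{Geom. Topol.} 10 (2006).

\bibitem{Au} M.~Audin, \emph{Torus Actions on Symplectic Manifolds}, second
edition, Progress in Mathematics 93, Birkh\"auser, 2004.

\bibitem{CK} I.~Charton and L.~Kessler, Monotone symplectic six-manifolds that
admit a Hamiltonian GKM action are diffeomorphic to smooth Fano threefolds,
arXiv preprint, 2023.

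\bibitem{CSS} I.~Charton, S.~Sabatini and D.~Sepe, Compact monotone tall
complexity one $T$-spaces, arXiv preprint, 2023.

\bibitem{De} P.~Deligne, Th\'eorie de Hodge III, \emph{Publ. Math. IH\'ES} 44
(1974), 5--77.

\bibitem{Del} T.~Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, \emph{Bull. Soc. Math. France} 116 (1988), 315--339.

\bibitem{FP10} J.~Fine and D.~Panov, Hyperbolic geometry and non-K\"ahler
manifolds with trivial canonical bundle, \emph{Geom. Topol.} 14 (2010).

\bibitem{FP15} J.~Fine and D.~Panov, Circle-invariant fat bundles and
symplectic Fano 6-manifolds, \emph{J. London Math. Soc.} 91 (2015).

\bibitem{Fr} T.~Frankel, Fixed points and torsion on K\"ahler manifolds,
\emph{Ann. of Math.} 70 (1959), 1--8.

\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, GKM manifolds are
not rigid, \emph{Algebr. Geom. Topol.} 22 (2022).

\bibitem{GZ} V.~Guillemin and C.~Zara, 1-skeleta, Betti numbers, and
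equivariant cohomology, \emph{Duke Math. J.} 107 (2001), 283--349.

\bibitem{KT} Y.~Karshon and S.~Tolman, Classification of Hamiltonian torus
actions with two-dimensional quotients, \emph{Geom. Topol.} 18 (2014),
669--716.

\bibitem{Ki} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and
Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, Rational connectedness and
boundedness of Fano manifolds, \emph{J. Differential Geom.} 36 (1992),
765--779.

\bibitem{KSZ} P.~Konstantis, S.~Sabatini and L.~Zoller, Finiteness and
boundedness of positive monotone Hamiltonian GKM$_3$ spaces,
arXiv:2606.28768, 2026.

\bibitem{LP} N.~Lindsay and D.~Panov, $S^1$-invariant symplectic hypersurfaces
in dimension 6 and the Fano condition, \emph{J. Topol.} 12 (2019).

\bibitem{Mik} G.~Mikhalkin, Decomposition into pairs-of-pants for complex
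algebraic hypersurfaces, \emph{Topology} 43 (2004), 1035--1065.

\bibitem{Tol} S.~Tolman, Examples of non-K\"ahler Hamiltonian torus actions,
\emph{Invent. Math.} 131 (1998), 299--310.

\end{thebibliography}

\end{document}
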